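\documentclass[12pt, a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\diff{\mathrm{d}}
\def\iu{\mathrm{i}}
\def\M{\mathcal{M}}
\def\D{\mathcal{D}}
\def\J{\widetilde{J}_\rho}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of the scaling limits\\ for the random boxes model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aurzada and Schwinn found six scaling limits for a Poisson system of rectangles
with independent lengths and widths. We derive all of them from one dominated
convergence argument. A quantile transform removes the scaling parameter from
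the intensity measure, and the integrand is treated as a continuous function
with values in $L^2(\R^2)$. Each regime then amounts to choosing two scales and
checking one elementary integral. The proof needs fewer assumptions than the
original one, and it also yields a stable limit in a further range of
parameters.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification:} 60G60, 60F05, 60G55.

\medskip

\noindent{\bf Keywords:} heavy tails, Poisson integral, quantile transform,
random boxes model, scaling limit.

\section{Introduction}

\subsection{Model}
For $x\in\R^2$ and $u\in[0,\infty)^2$, write
$B(x,u)\coloneqq\prod_{i=1,2}(x_i-u_i/2,\,x_i+u_i/2)$ for the box of length
$u_1$ and width $u_2$ around $x$. Fix non-zero finite measures $F_1,F_2$ on
$\R_+\coloneqq(0,\infty)$ and put $F\coloneqq F_1\otimes F_2$. Except in the
finite variance case, we suppose that
\begin{equation}\label{eq:tail}
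 F_i((t,\infty))\sim t^{-\gamma_i}/\gamma_i
 \quad\text{as } t\to\infty,\qquad i=1,2,
\end{equation}
with $\gamma_1\in(1,2)$ and $\gamma_2>1$. This covers the setting of Aurzada
and Schwinn~\cite{AS}, where $F_i$ has a density $f_i(t)\sim t^{-\gamma_i-1}$.
The corresponding exact power laws on $\R_+$ are denoted by
$$
 \Pi_i(\diff u_i)\coloneqq u_i^{-\gamma_i-1}\,\diff u_i .
$$

For $\rho>0$, let $N_\rho$ be a Poisson random measure on $\R^2\times\R_+^2$
with intensity $\lambda_\rho\,\diff x\,F(\diff t)$. A point $(x,t)$ of $N_\rho$
represents the box $B(x,\rho t)$. All limits are taken as $\rho\to0$, and we
always assume $\lambda_\rho\to\infty$. Let $\M_2$ be the space of signed
measures $\mu$ on $\R^2$ with $\|\mu\|\coloneqq|\mu|(\R^2)<\infty$. The object
of study is the centred field
$$
 \J(\mu)\coloneqq\int_{\R^2\times\R_+^2}\mu(B(x,\rho t))\,
 \widetilde N_\rho(\diff x,\diff t),\qquad \mu\in\M_2,
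$$
where a tilde over a Poisson random measure means that its intensity has been
subtracted.

\subsection{Related work}
The model, the six limit theorems and the names of the regimes are due to
Aurzada and Schwinn~\cite{AS}. Theirs is the only proof we know of. It adapts
the method that Kaj et al.~\cite{KLNS} and Bierm\'e et al.~\cite{BEK} developed
for grains with one size parameter, and it treats the regimes one at a time.
Its tools are two asymptotic lemmas, each proved by cutting $\R_+^2$ into four
regions \cite[Lemmas~16 and~17]{AS}, a bound on a maximal function over
rectangles \cite[Lemma~18]{AS}, estimates of Taylor remainders for the Gaussian
limits, and a separate computation for the existence of the Poisson-lines
limit. None of these is used below.

Like these papers, we work with characteristic functions. From \cite{KLNS} we
also borrow the index space $L^1\cap L^2$, elementary bounds on
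$e^{\iu v}-1-\iu v$, and the estimate by a symmetric difference in
Lemma~\ref{lem:K}\,(i).

Proving stable limit theorems through quantile functions is a classical idea;
see Simons and Stout~\cite{SS} and LePage et al.~\cite{LWZ} for sums of
independent variables. We apply it to each edge of a box separately.

Leipus et al.~\cite[Theorem~1]{LPS} study Poisson integrals whose intensity is
exactly scale invariant, and obtain a Gaussian limit directly by dominated
convergence. The quantile transform puts us in a similar position.

\subsection{Overview}
The regimes differ in which boxes produce the fluctuations. Suppose these are
the boxes whose edges, before scaling, are of order $1/\delta_1$ and
$1/\delta_2$. Their edges after scaling and their intensity are then of order
\begin{equation}\label{eq:param}
 r_i\coloneqq\rho/\delta_i \qquad\text{and}\qquad
 \kappa\coloneqq\lambda_\rho\,\delta_1^{\gamma_1}\delta_2^{\gamma_2}.
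\end{equation}
If $\delta_i=1$, the limit sees the measure $G_i=F_i$. If $\delta_i\to0$, it
sees only the tail $G_i=\Pi_i$. The limit of $r=(r_1,r_2)$ decides whether the
boxes remain boxes or collapse to lines or points. The limit of $\kappa$
decides whether the fluctuations are Gaussian or Poissonian.
Proposition~\ref{pro:main} makes this precise, and the six theorems follow from
these choices:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|cccc}
 regime & $(\delta_1,\delta_2)$ & $G_1\otimes G_2$ & $\lim r$ & $\lim\kappa$\\
 \hline
 high intensity & $(\rho,\rho)$ & $\Pi_1\otimes\Pi_2$ & $(1,1)$ & $\infty$\\
 intermediate intensity & $(\rho,\rho)$ & $\Pi_1\otimes\Pi_2$ & $(1,1)$ & $a$\\
 Gaussian-lines & $(\rho,1)$ & $\Pi_1\otimes F_2$ & $(1,0)$ & $\infty$\\
 Poisson-lines & $(\rho,1)$ & $\Pi_1\otimes F_2$ & $(1,0)$ & $a$\\
 points & $(\lambda_\rho^{-1/\gamma_1},1)$ & $\Pi_1\otimes F_2$ & $(0,0)$ & $1$\\
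 finite variance & $(1,1)$ & $F_1\otimes F_2$ & $(0,0)$ & $\infty$
\end{tabular}
\end{center}

We state the theorems in Section~\ref{sec:main}, prepare three short lemmas in
Section~\ref{sec:prelim}, and give the proofs in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}
An arrow $\xrightarrow{\M}$ stands for convergence of the finite-dimensional
distributions of fields indexed by $\M$.
Theorems~\ref{thm:high}, \ref{thm:inter}, \ref{thm:gl}, \ref{thm:pl},
\ref{thm:points} and~\ref{thm:fv} contain the theorems with the same numbers
in~\cite{AS}. The existence of the limiting fields is part of the assertions.

\subsection{High intensity regime}
The first two theorems use the same index space as \cite{AS}.

\begin{defi}\label{def:M}
A measure $\mu\in\M_2$ belongs to $\M^{\gamma_1,\gamma_2}$ if, for some $C>0$
and some $\alpha_i\in(\gamma_i,2]$,
\begin{equation}\label{eq:M}
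 \int_{\R^2}\mu(B(x,u))^2\,\diff x\le C\prod_{i=1,2}\min(u_i,u_i^{\alpha_i}),
 \qquad u\in\R_+^2 .
\end{equation}
\end{defi}

\begin{thm}\label{thm:high}
If $\gamma_2<2$ and $\lambda_\rho\rho^{\gamma_1+\gamma_2}\to\infty$, then
$$
 \frac{\J(\cdot)}{\sqrt{\lambda_\rho\rho^{\gamma_1+\gamma_2}}}
 \xrightarrow{\M^{\gamma_1,\gamma_2}}Z(\cdot).
$$
Here $Z$ is centred Gaussian with
$$
 \E Z(\mu)Z(\nu)=\int_{\R^2\times\R_+^2}\mu(B(x,u))\,\nu(B(x,u))\,
 \diff x\,\Pi_1(\diff u_1)\,\Pi_2(\diff u_2).
$$
\end{thm}

\subsection{Intermediate intensity regime}

\begin{thm}\label{thm:inter}
If $\gamma_2<2$ and $\lambda_\rho\rho^{\gamma_1+\gamma_2}\to a\in(0,\infty)$,
then
$$
 \J(\cdot)\xrightarrow{\M^{\gamma_1,\gamma_2}}J_I(\cdot),\qquad
 J_I(\mu)\coloneqq\int_{\R^2\times\R_+^2}\mu(B(x,u))\,
 \widetilde N_I(\diff x,\diff u),
$$
for a Poisson random measure $N_I$ with intensity
$a\,\diff x\,\Pi_1(\diff u_1)\,\Pi_2(\diff u_2)$.
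\end{thm}

\subsection{Low intensity regime}
The remaining limits are expressed through the density of $\mu$.

\begin{defi}
Let $\D$ consist of the measures $\mu(\diff x)=f_\mu(x)\,\diff x$ with
$f_\mu\in L^1(\R^2)\cap L^2(\R^2)$. Let $\D_L$ consist of those $\mu\in\D$ for
which $f_\mu$ can be chosen with
$\sup_{x_2}\int_\R|f_\mu(y,x_2)|\,\diff y<\infty$. For $\mu\in\D_L$, put
$$
 \ell_\mu(x,u_1)\coloneqq\int_{x_1-u_1/2}^{x_1+u_1/2}f_\mu(y,x_2)\,\diff y .
$$
\end{defi}

The index spaces $\M_L$ and $\M_P$ of \cite{AS} are both contained in $\D_L$,
because their elements satisfy $|f_\mu(x)|\le Ce^{-c(|x_1|+|x_2|)}$ with $c>0$.
We need neither the pointwise regularity of $f_\mu$ that is also required
there, nor the assumption that $t^{\gamma_1+1}f_1(t)$ is bounded.

\subsubsection{Gaussian-lines scaling regime}

\begin{thm}\label{thm:gl}
If $\gamma_2>2$ and $\lambda_\rho\rho^{\gamma_1}\to\infty$, then
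$$
 \frac{\J(\cdot)}{\rho\sqrt{\lambda_\rho\rho^{\gamma_1}}}
 \xrightarrow{\D_L}Y(\cdot).
$$
Here $Y$ is centred Gaussian with
$$
 \E Y(\mu)Y(\nu)=\int_{\R^2\times\R_+^2}u_2^2\,\ell_\mu(x,u_1)\,
 \ell_\nu(x,u_1)\,\diff x\,\Pi_1(\diff u_1)\,F_2(\diff u_2).
$$
\end{thm}

The case considered in \cite{AS} is $\lambda_\rho\rho^{\gamma_1+\eta}\to1$ with
$0<\eta<\gamma_2$. The denominator above is then asymptotic to their
normalisation $\rho^{1-\eta/2}$.

\subsubsection{Poisson-lines scaling regime}

\begin{thm}\label{thm:pl}
If $\gamma_2>\gamma_1$ and $\lambda_\rho\rho^{\gamma_1}\to a\in(0,\infty)$,
then
$$
 \frac{\J(\cdot)}{\rho}\xrightarrow{\D_L}J_L(\cdot),\qquad
 J_L(\mu)\coloneqq\int_{\R^2\times\R_+^2}u_2\,\ell_\mu(x,u_1)\,
 \widetilde N_L(\diff x,\diff u),
$$
for a Poisson random measure $N_L$ with intensity
$a\,\diff x\,\Pi_1(\diff u_1)\,F_2(\diff u_2)$.
\end{thm}

\subsubsection{Points scaling regime}

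\begin{defi}\label{def:S}
For $\mu\in\D$, let $S_{\gamma_1}(\mu)$ be the integral of $f_\mu$ against a
$\gamma_1$-stable random measure with Lebesgue control measure and skewness
$1$. Thus $S_{\gamma_1}$ is the linear field with
$$
 \E e^{\iu S_{\gamma_1}(\mu)}=\exp\Big(-\int_{\R^2}|f_\mu(x)|^{\gamma_1}
 \big(1-\iu\sgn(f_\mu(x))\tan\tfrac{\pi\gamma_1}{2}\big)\,\diff x\Big).
$$
\end{defi}

\begin{thm}\label{thm:points}
If $\gamma_2>\gamma_1$ and $\lambda_\rho\rho^{\gamma_1}\to0$, then
$$
 \frac{\J(\cdot)}{c_{\gamma_1,\gamma_2}\lambda_\rho^{1/\gamma_1}\rho^2}
 \xrightarrow{\D}S_{\gamma_1}(\cdot),
$$
where
$c_{\gamma_1,\gamma_2}\coloneqq\big(-\Gamma(-\gamma_1)
\cos(\pi\gamma_1/2)\int t^{\gamma_1}F_2(\diff t)\big)^{1/\gamma_1}$.
\end{thm}

This is the constant of \cite{AS}, since
$\Gamma(-\gamma_1)=\Gamma(2-\gamma_1)/(\gamma_1(\gamma_1-1))$.

\subsection{The finite variance case}

\begin{thm}\label{thm:fv}
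In place of \eqref{eq:tail}, assume
$v_i\coloneqq\int t^2F_i(\diff t)<\infty$ for $i=1,2$. Then
$$
 \frac{\J(\cdot)}{\rho^2\sqrt{\lambda_\rho v_1v_2}}\xrightarrow{\D}X(\cdot).
$$
Here $X$ is centred Gaussian with
$\E X(\mu)X(\nu)=\int_{\R^2}f_\mu(x)f_\nu(x)\,\diff x$.
\end{thm}

\subsection{An extension}
For $\gamma_2<2$, the results above say nothing about intensities between those
of Theorems~\ref{thm:pl} and~\ref{thm:inter}. One more choice of
$(\delta_1,\delta_2)$ covers this range.

\begin{pro}\label{pro:sl}
If $\gamma_1<\gamma_2<2$, $\lambda_\rho\rho^{\gamma_1}\to\infty$ and
$\lambda_\rho\rho^{\gamma_1+\gamma_2}\to0$, then
$$
 \frac{\J(\cdot)}{(\lambda_\rho\rho^{\gamma_1+\gamma_2})^{1/\gamma_2}}
 \xrightarrow{\D_L}S_L(\cdot).
$$
The field $S_L$ is defined like $J_L$, but with intensity
$\diff x\,\Pi_1(\diff u_1)\,\Pi_2(\diff u_2)$. It is $\gamma_2$-stable.
\end{pro}

The width acts here as a heavy-tailed weight. Stable limits of this kind are
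known for weighted balls and for traffic models, see \cite{BD,KT}.

\section{Preliminaries and technical tools}\label{sec:prelim}
Products of vectors are taken componentwise, $\|\cdot\|_p$ is the norm of
$L^p(\R^2)$, and $C$ denotes finite constants that do not depend on $\rho$ or
on the variables of integration. We put
$\Psi(v)\coloneqq e^{\iu v}-1-\iu v$.

\subsection{Existence of the random fields}
We quote two standard facts. First, let $N$ be a Poisson random measure with
intensity $n$. If $\int\min(|g|,g^2)\,\diff n<\infty$, then
$\int g\,\diff\widetilde N$ exists, is linear in $g$, and satisfies
\begin{equation}\label{eq:cf}
 \E\exp\Big(\iu\int g\,\diff\widetilde N\Big)=\exp\int\Psi(g)\,\diff n ;
\end{equation}
see \cite[Chapter~12]{Kal} or \cite[Section~2.3]{KLNS}. Second, for
$1<\gamma<2$ and $z\in\R$,
\begin{equation}\label{eq:stable}
 \int_0^\infty\Psi(zu)\,\frac{\diff u}{u^{\gamma+1}}
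 =\Gamma(-\gamma)\cos\tfrac{\pi\gamma}{2}\;|z|^\gamma
 \big(1-\iu\sgn(z)\tan\tfrac{\pi\gamma}{2}\big).
\end{equation}
This is \cite[Lemma~14.11]{Sato} for $z=1$, and the general case follows by
scaling and conjugation.

By Fubini's theorem, for $\mu\in\M_2$ and a Borel set $A$ of area $|A|$,
\begin{equation}\label{eq:fubini}
 \int_{\R^2}|\mu|(x+A)\,\diff x=\|\mu\|\,|A| .
\end{equation}
As $F_1$ and $F_2$ have finite first moments, $\J(\mu)$ therefore exists.
Identity \eqref{eq:fubini} also shows that open and closed boxes give the same
field. The existence of the limits will come out of
Proposition~\ref{pro:main}.

\subsection{Three lemmas}
The first lemma writes $F_i$ as a distortion of $\Pi_i$.

\begin{lem}\label{lem:q}
If $F_i$ satisfies \eqref{eq:tail}, there is a non-decreasing function
$q_i\colon\R_+\to[0,\infty)$ such that the image of $\Pi_i$ under $q_i$ agrees
with $F_i$ on $\R_+$, and $q_i(u)/u$ is bounded and tends to $1$ as
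$u\to\infty$.
\end{lem}

\begin{proof}
Put $p(u)\coloneqq u^{-\gamma_i}/\gamma_i$ and
$q_i(u)\coloneqq\inf\{t\ge0: F_i((t,\infty))\le p(u)\}$. This function is
finite and non-decreasing. By right-continuity of the tail, for $t\ge0$,
\begin{equation}\label{eq:q}
 q_i(u)>t\iff p(u)<F_i((t,\infty)).
\end{equation}
Since $p$ maps $\Pi_i$ to Lebesgue measure on $\R_+$, we get
$\Pi_i(q_i>t)=F_i((t,\infty))$, which is the first claim. Now take $t=cu$ in
\eqref{eq:q} and use $F_i((cu,\infty))\sim c^{-\gamma_i}p(u)$. For large $u$,
this gives $q_i(u)>cu$ if $0<c<1$ and $q_i(u)\le cu$ if $c>1$. Hence
$q_i(u)/u\to1$. Taking $t=0$ shows that $q_i$ vanishes near $0$. Together with
monotonicity, these two facts bound $q_i(u)/u$.
\end{proof}

The second lemma joins boxes, lines and points into one continuous family. For
$\mu\in\M_2$, $r\in\R_+^2$ and $w\in[0,\infty)^2$, let
$$
 K_{r,w}(x)\coloneqq\frac{\mu(B(x,rw))}{r_1r_2}.
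$$
If $\mu\in\D$, then, with $Q\coloneqq(-\frac12,\frac12)^2$,
\begin{equation}\label{eq:K}
 K_{r,w}(x)=w_1w_2\int_Q f_\mu(x+rws)\,\diff s .
\end{equation}
In that case we use \eqref{eq:K} to define $K_{r,w}(x)$, for almost every $x$,
for all $r\in[0,\infty)^2$. Note that $K_{r,w}=0$ if $w_1w_2=0$, and that
\begin{equation}\label{eq:shapes}
\begin{gathered}
 K_{(1,1),w}(x)=\mu(B(x,w)),\qquad K_{(1,0),w}(x)=w_2\,\ell_\mu(x,w_1),\\
 K_{(0,0),w}(x)=w_1w_2\,f_\mu(x).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:K}
\leavevmode
\begin{enumerate}
 \item[(i)] For $\mu\in\M_2$, the map $w\mapsto K_{(1,1),w}$ is continuous from
 $[0,\infty)^2$ to $L^2(\R^2)$.
 \item[(ii)] For $\mu\in\D$, the map $(r,w)\mapsto K_{r,w}$ is continuous from
 $[0,\infty)^4$ to $L^2(\R^2)$, and $\|K_{r,w}\|_p\le w_1w_2\|f_\mu\|_p$ for
 $p=1,2$.
 \item[(iii)] For $\mu\in\D_L$, $r_1=1$ and all $r_2\ge0$, we have
 $\|K_{r,w}\|_2^2\le C\min(w_1,w_1^2)\,w_2^2$ with $C$ depending only on $\mu$.
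\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $A$ be the symmetric difference of $B(0,w)$ and $B(0,w')$. Then
$|K_{(1,1),w}(x)-K_{(1,1),w'}(x)|\le|\mu|(x+A)\le\|\mu\|$. By
\eqref{eq:fubini}, the squared $L^2$-distance is at most $\|\mu\|^2|A|$, which
tends to $0$ as $w'\to w$.

(ii) Let $m_z(x)\coloneqq\int_Qf_\mu(x+zs)\,\diff s$, so that
$K_{r,w}=w_1w_2m_{rw}$. Minkowski's inequality gives
$\|m_z\|_p\le\|f_\mu\|_p$ and
$$
 \|m_z-m_{z'}\|_2\le\sup_{s\in Q}\|f_\mu(\cdot+(z-z')s)-f_\mu\|_2 .
$$
The right hand side tends to $0$ as $z'\to z$, because translation is
continuous in $L^2$.

(iii) Substituting $y=x_1+w_1s_1$ in \eqref{eq:K} shows $|K_{r,w}|\le Cw_2$.
Hence $\|K_{r,w}\|_2^2\le Cw_2\|K_{r,w}\|_1\le Cw_1w_2^2$. The bound
$Cw_1^2w_2^2$ is contained in (ii).
\end{proof}

The third lemma joins the Poissonian and the Gaussian exponents. Put
$\Psi_\eps(v)\coloneqq\eps^{-2}\Psi(\eps v)$ for $\eps>0$ and
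$\Psi_0(v)\coloneqq-v^2/2$.

\begin{lem}\label{lem:H}
The functional $H(\eps,g)\coloneqq\int_{\R^2}\Psi_\eps(g(x))\,\diff x$ is
continuous on $[0,\infty)\times L^2(\R^2)$. Moreover,
$|H(\eps,g)|\le\|g\|_2^2$ and, if $\eps>0$, $|H(\eps,g)|\le2\|g\|_1/\eps$.
\end{lem}

\begin{proof}
We have $\Psi_\eps(0)=0$ and $|\Psi_\eps'(v)|\le\min(|v|,2/\eps)$. This gives
both bounds and, by the Cauchy--Schwarz inequality,
$$
 |H(\eps,g)-H(\eps,h)|\le(\|g\|_2+\|h\|_2)\,\|g-h\|_2
 \qquad\text{for all }\eps\ge0 .
$$
It remains to check continuity in $\eps$ for fixed $g$. This follows by
dominated convergence, as $\Psi_\eps(v)$ is continuous in $\eps\ge0$ and
$|\Psi_\eps(v)|\le v^2$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
All fields in Section~\ref{sec:main} are linear in $\mu$, and their index sets
are vector spaces. (For a sum of two measures in $\M^{\gamma_1,\gamma_2}$, use
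the smaller of the two exponents $\alpha_i$.) By the Cram\'er--Wold theorem, it
suffices to prove convergence in distribution for one fixed $\mu$.

Choose $\delta=\delta(\rho)\in\R_+^2$ such that each coordinate $i$ is of one
of two types:
\begin{itemize}
 \item \emph{tail type:} $\delta_i\to0$ and $F_i$ satisfies \eqref{eq:tail}; we
 put $G_i\coloneqq\Pi_i$;
 \item \emph{bulk type:} $\delta_i\equiv1$; we put $G_i\coloneqq F_i$ and read
 $\delta_i^{\gamma_i}$ as $1$.
\end{itemize}
Let $G\coloneqq G_1\otimes G_2$, and define $r=r(\rho)$ and
$\kappa=\kappa(\rho)$ by \eqref{eq:param}. By a \emph{majorant} we mean a
continuous function $M\colon[0,\infty)^2\to[0,\infty)$ that is non-decreasing
in each variable and $G$-integrable.

\begin{pro}\label{pro:main}
Assume that $r\to r^*\in[0,\infty)^2$, and that $\mu\in\D$ or $r\equiv(1,1)$.
Let $M$ be a majorant. The bounds below are required for all $w$, both for
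$r=r(\rho)$ and for $r=r^*$.
\begin{enumerate}
 \item[(a)] If $\kappa\to\infty$ and $\|K_{r,w}\|_2^2\le M(w)$, then
 $\J(\mu)/(r_1r_2\sqrt\kappa)$ converges in distribution to a centred Gaussian
 variable with variance $\int\|K_{r^*,u}\|_2^2\,G(\diff u)<\infty$.
 \item[(b)] If $\kappa\to a\in(0,\infty)$ and
 $\min(\|K_{r,w}\|_1,\|K_{r,w}\|_2^2)\le M(w)$, then $\J(\mu)/(r_1r_2)$
 converges in distribution to
 $W\coloneqq\int K_{r^*,u}(x)\,\widetilde N(\diff x,\diff u)$, where $N$ is a
 Poisson random measure with intensity $a\,\diff x\,G(\diff u)$.
\end{enumerate}
\end{pro}

\begin{proof}
The bounds for $r=r^*$ show that the variance in (a) is finite and that $W$ in
(b) exists.

Define $T_\rho\colon\R_+^2\to[0,\infty)^2$ by
$T_\rho(u)_i\coloneqq\delta_iq_i(u_i/\delta_i)$ in a coordinate of tail type
and $T_\rho(u)_i\coloneqq u_i$ in a coordinate of bulk type. By
Lemma~\ref{lem:q},
\begin{equation}\label{eq:T}
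 T_\rho(u)\to u\qquad\text{and}\qquad T_\rho(u)_i\le b_iu_i
\end{equation}
for constants $b_i>0$, where $b_i=1$ in a coordinate of bulk type. Division by
$\delta_i$ maps $\delta_i^{\gamma_i}\Pi_i$ to $\Pi_i$. So, again by
Lemma~\ref{lem:q}, the image of $\kappa G$ under $T_\rho$ agrees on $\R_+^2$
with the image of $\lambda_\rho F$ under $t\mapsto\delta t$.

Put $\eps\coloneqq\kappa^{-1/2}$. Since $\rho t=r\delta t$, formula
\eqref{eq:cf} shows that $\E\exp\big(\iu\J(\mu)/(r_1r_2\sqrt\kappa)\big)$ is
the exponential of
\begin{equation}\label{eq:key}
 \int_{\R_+^2}\int_{\R^2}\Psi\big(\eps K_{r,\delta t}(x)\big)\,\diff x\,
 \lambda_\rho F(\diff t)
 =\int_{\R_+^2}H\big(\eps,K_{r,T_\rho(u)}\big)\,G(\diff u).
\end{equation}
Here the points $u$ that $T_\rho$ sends to the axes contribute nothing, because
the kernel vanishes there.

The measure $G$ does not depend on $\rho$. Let $\eps^*\coloneqq\lim\eps$. By
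\eqref{eq:T} and Lemmas~\ref{lem:K} and~\ref{lem:H}, the integrand on the right
of \eqref{eq:key} tends to $H(\eps^*,K_{r^*,u})$ for every $u$. For small
$\rho$, Lemma~\ref{lem:H} bounds its modulus by
$$
 CM(T_\rho(u))\le CM(b_1u_1,b_2u_2),
$$
where in case (b) we use $\eps^*>0$. This bound is $G$-integrable, because a
dilation only multiplies $\Pi_i$ by a constant. By dominated convergence,
\eqref{eq:key} tends to $\int H(\eps^*,K_{r^*,u})\,G(\diff u)$, which equals
$$
 -\frac12\int\|K_{r^*,u}\|_2^2\,G(\diff u)
 \qquad\text{or}\qquad
 \iint\Psi\big(a^{-1/2}K_{r^*,u}(x)\big)\,a\,\diff x\,G(\diff u)
$$
in cases (a) and (b), respectively. The same argument applies to $\theta\mu$
for each $\theta\in\R$, so the characteristic functions converge everywhere.
This proves (a). In case (b) the limit is $a^{-1/2}W$ by \eqref{eq:cf}, and it
remains to multiply by $\sqrt\kappa\to\sqrt a$.
\end{proof}

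In each regime, we now name $\delta$ and $M$ and read off the limit from
\eqref{eq:shapes}. We use that $\int t^pF_2(\diff t)<\infty$ for
$0<p<\gamma_2$ by \eqref{eq:tail}, and that
\begin{equation}\label{eq:int}
 \int_{\R_+}\min\big(zu,(zu)^\alpha\big)\,\Pi_i(\diff u)
 =\Big(\frac1{\gamma_i-1}+\frac1{\alpha-\gamma_i}\Big)z^{\gamma_i},
 \qquad z\ge0,\ \alpha>\gamma_i .
\end{equation}

\subsection{Intermediate and high intensity regimes}

\begin{proof}[Proof of Theorems~\ref{thm:inter} and~\ref{thm:high}]
Take $\delta=(\rho,\rho)$. Then $r\equiv(1,1)$,
$\kappa=\lambda_\rho\rho^{\gamma_1+\gamma_2}$ and $G=\Pi_1\otimes\Pi_2$. By
\eqref{eq:M},
$$
 \|K_{r,w}\|_2^2\le M(w)\coloneqq C\prod_{i=1,2}\min(w_i,w_i^{\alpha_i}),
$$
and $M$ is a majorant by \eqref{eq:int}. Proposition~\ref{pro:main}\,(b) gives
Theorem~\ref{thm:inter}, and part (a) gives Theorem~\ref{thm:high}.
\end{proof}

\subsection{Low intensity regime}

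\begin{proof}[Proof of Theorems~\ref{thm:points} and~\ref{thm:pl}]
In both cases we will have $G=\Pi_1\otimes F_2$. By Lemma~\ref{lem:K}\,(ii),
the bound in Proposition~\ref{pro:main}\,(b) holds for every $r$ with
$$
 M(w)\coloneqq C\min\big(w_1w_2,(w_1w_2)^2\big).
$$
This is a majorant, since
$\int M\,\diff G=C\int w_2^{\gamma_1}F_2(\diff w_2)<\infty$ by \eqref{eq:int}.

For Theorem~\ref{thm:points}, take $\delta=(\lambda_\rho^{-1/\gamma_1},1)$.
Then $\kappa\equiv1$ and $r=(\lambda_\rho^{1/\gamma_1}\rho,\rho)\to(0,0)$. So
$\J(\mu)/(\lambda_\rho^{1/\gamma_1}\rho^2)$ converges to
$W=\int u_1u_2f_\mu(x)\,\widetilde N(\diff x,\diff u)$. In the characteristic
function \eqref{eq:cf} of $W$, integrate over $u_1$ by \eqref{eq:stable} with
$z=u_2f_\mu(x)$. Comparison with Definition~\ref{def:S} shows that $W$ has the
law of $c_{\gamma_1,\gamma_2}S_{\gamma_1}(\mu)$.

For Theorem~\ref{thm:pl}, take $\delta=(\rho,1)$. Then
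$\kappa=\lambda_\rho\rho^{\gamma_1}\to a$ and $r=(1,\rho)\to(1,0)$. So
$\J(\mu)/\rho$ converges to $J_L(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gl}]
Take $\delta=(\rho,1)$ again, now with $\kappa\to\infty$. The bound
$M(w)\coloneqq C\min(w_1,w_1^2)\,w_2^2$ from Lemma~\ref{lem:K}\,(iii) is
integrable for $\Pi_1\otimes F_2$, because $\gamma_1<2<\gamma_2$. Apply
Proposition~\ref{pro:main}\,(a).
\end{proof}

\subsection{The finite variance case}

\begin{proof}[Proof of Theorem~\ref{thm:fv}]
Take $\delta=(1,1)$. Then $G=F$, $\kappa=\lambda_\rho\to\infty$ and
$r=(\rho,\rho)\to(0,0)$. By Lemma~\ref{lem:K}\,(ii),
Proposition~\ref{pro:main}\,(a) applies with
$M(w)\coloneqq w_1^2w_2^2\|f_\mu\|_2^2$. The limiting variance is
$v_1v_2\|f_\mu\|_2^2$.
\end{proof}

\subsection{The extension}

\begin{proof}[Proof of Proposition~\ref{pro:sl}]
Take $\delta=(\rho,(\lambda_\rho\rho^{\gamma_1})^{-1/\gamma_2})$. Then
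$G=\Pi_1\otimes\Pi_2$, $\kappa\equiv1$ and
$r=(1,(\lambda_\rho\rho^{\gamma_1+\gamma_2})^{1/\gamma_2})\to(1,0)$. Write
$z\coloneqq\min(1,w_1)$. By Lemma~\ref{lem:K}\,(ii) and (iii), the bound in
Proposition~\ref{pro:main}\,(b) holds with
$M(w)\coloneqq Cw_1\min(w_2,zw_2^2)$. By \eqref{eq:int},
$$
 \int_{\R_+}M(w)\,\Pi_2(\diff w_2)=Cw_1z^{\gamma_2-1}
 =C\min(w_1,w_1^{\gamma_2}),
$$
which is $\Pi_1$-integrable as $\gamma_2>\gamma_1$. This proves the
convergence. Stability follows from \eqref{eq:cf} on integrating over $u_2$ by
\eqref{eq:stable}.
\end{proof}

\end{document}
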